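\documentclass{elsart}

\usepackage{amssymb,amsmath,amsfonts,bm}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{frontmatter}

\title{Infinitely many gaps and peaks in the diffusion of a granular particle on a vibrating surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a particle bouncing inelastically on a vibrating floor of circular
arcs, where simulations have linked extrema of the diffusion coefficient to
spiral modes. For particles starting at rest on the floor we prove that each of
the infinitely many loops of the spiral contains a frequency gap in which the
diffusion coefficient vanishes. This holds for all sizes of the arcs and all
restitution coefficients below one. For an open set of parameters we also prove
normal diffusion at frequencies between any two gaps, and we obtain the
diffusion coefficient there to leading order in closed form. If chattering is
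truncated after finitely many collisions, such a formula holds on whole
frequency intervals and for arbitrary restitution.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Few mechanical systems are as easily written down as a ball hopping on a shaken
table, yet its motion is far from simple. Experiments revealed period doubling
\cite{Pier83}, and theory added frequency locking and chattering, in which
infinitely many collisions bring the ball to rest within a finite time
\cite{LuMe93,GiMa03}.

On a rough table the ball also moves sideways, as grains do on vibrated plates
\cite{PrEgUr02,Dev26}. A deterministic model of this process is the {\em
bouncing ball billiard} (BBB) of M\'aty\'as and Klages \cite{MaKl04}, whose
simulations showed that frequency locking enhances the diffusion coefficient
$D(f)$ at certain driving frequencies $f$. Klages, Barna and M\'aty\'as
\cite{KBM04} found a second mechanism. They traced a few maxima and minima of
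$D(f)$ to {\em spiral modes} in phase space, observed that new loops come with
roughly half-integer flight times, and approximated the spiral by using
simulated collision times. Later work related the horizontal motion at small
slope to vertical chaos \cite{WiKa07} and estimated the Lyapunov exponent
\cite{MaBa11}, while recent experiments were interpreted by assuming random
rebounds \cite{Dev26}. To our knowledge it has not been proved that the BBB
diffuses, nor has any oscillation of $D(f)$ been derived from its equations of
motion.

In this Letter we do both, for particles that start at rest on the floor. We
show that near every half-integer resonance $D(f)$ vanishes on a whole interval,
which we call a {\em gap}. This applies in particular to the parameters of Ref.\
\cite{KBM04}. For fine corrugation we then prove normal diffusion between the
gaps and calculate $D$, so that $D(f)$ rises and falls infinitely often. No
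high-bounce approximation or loss of memory is assumed. We close with the limits
of these results and with their implications for experiments.

\section{The bouncing ball billiard}

A point particle falls with acceleration $g$ onto a floor of convex circular
arcs of radius $R$. The crests of the arcs are a distance $S<2R$ apart, and
neighboring arcs meet in corners. The floor oscillates vertically with amplitude
$A$ and frequency $f=\omega/2\pi$. The symbols $A,R,S,f,D$ keep their physical
dimensions. Otherwise we measure lengths in units of $A$ and times in units of
$1/\omega$, and we put
\begin{equation}
\Gamma=\frac1\gamma=\frac{A\omega^2}{g}>1,\qquad
\varepsilon=\frac{S}{2R},\qquad \rho=\frac RA .
\end{equation}
The floor is displaced by $\sin t$. In its frame of reference the coordinates
$(x,z)$ of the particle obey
\begin{equation}
\ddot x=0,\qquad \ddot z=-G(t),\qquad G(t)=\gamma-\sin t, \label{eq:flight}
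\end{equation}
and a collision changes the normal and tangential velocities according
to\footnote{A contact exactly at a corner counts as a collision with an arc that
the particle would otherwise penetrate. The choice of this arc does not matter
for our results.}
\begin{equation}
v_\perp^+=-\alpha v_\perp^-,\qquad v_\parallel^+=\beta v_\parallel^-,\qquad
0<\alpha<1,\quad 0\le\beta<1 . \label{eq:coll}
\end{equation}

Time intervals with $G>0$ are called {\em absorbing}. A particle that chatters
to rest in such an interval stays in place until $G$ changes sign. It is then
launched with zero relative velocity at the phase $t_0=\arcsin\gamma$
\cite{LuMe93,MaKl04}. This is the {\em full} model. Since a simulation cannot
follow infinitely many collisions, we also consider a {\em truncated} model, in
which the particle is put to rest at its $N_c$th collision within one absorbing
interval.

Our ensemble consists of particles at rest, spread uniformly over one arc, and
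\begin{equation}
D=\lim_{t\to\infty}\frac{\langle(x(t)-x(0))^2\rangle}{2t} \label{eq:einstein}
\end{equation}
in physical units. Let $X=x/(2\varepsilon\rho)$, so that the crests lie at the
integers. A particle at rest remembers only its position. Hence, if it returns
to rest, its next launch position is exactly a function $F(X)$ of the previous
one, with $F(X+1)=F(X)+1$ and $F(-X)=-F(X)$. That chattering lowers the
dimension in this way is familiar from impact oscillators \cite{BuDu94}.

\section{Spiral modes, gaps, and deterministic diffusion}

\subsection{The spiral and the main results}

The flight after a launch is vertical and therefore independent of the
corrugation. It is the flight of a completely inelastic ball, whose impact
velocity is known to vanish near $\Gamma=4.6$ \cite{MUS95,GVD09}, and we collect
the formulas that we need. By Eq.\ (\ref{eq:flight}) the height gained after a
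time $\tau$ is $\gamma(\tau-\sin\tau)[\sqrt{\Gamma^2-1}-h(\tau)]$, where
\begin{equation}
h(\tau)=\frac{\tau^2/2-1+\cos\tau}{\tau-\sin\tau},\qquad
h'(\tau)=\left(\frac{\tau\cos\frac\tau2-2\sin\frac\tau2}{\tau-\sin\tau}\right)^2 .
\end{equation}
Thus $h(\tau)=\sqrt{\Gamma^2-1}$ determines a unique landing time
$t_1=t_0+\tau$. Since $\tau>h(\tau)$, the particle is falling in the laboratory
frame when it lands. Its relative speed follows both by differentiation and from
energy conservation,
\begin{equation}
w=\gamma(\tau-\sin\tau)h'(\tau)=\sqrt{G_1^2+\dot G_1^2}-\dot G_1, \label{eq:w}
\end{equation}
with $G_1=G(t_1)$ and $\dot G_1=\dot G(t_1)$. For a collision at a crest, the
displacement of the floor and the outgoing velocity in the laboratory are
\begin{equation}
y=\sin t_1,\qquad
v_y^+=(1+\alpha)\cos t_1+\alpha\sqrt{1+\gamma^2-2\gamma\sin t_1}\;. \label{eq:spiral}
\end{equation}
As $f$ grows, the point $(Ay,A\omega v_y^+)$ winds around a spiral. This is the
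exact counterpart of the curve that Ref.\ \cite{KBM04}, following Ref.\
\cite{LuMe93}, derived for a particle launched from rest. Here, however, $t_1$
is fixed by $f$ instead of being taken from simulations.

The landing is {\em soft}, $w=0$, at the positive roots $\tau_k$ of
$\tan(\tau/2)=\tau/2$, $k\ge1$. There $h=\tau_k/2$, which gives
\begin{equation}
\Gamma_k=\sqrt{1+\tau_k^2/4},\qquad
f_k=\frac1{2\pi}\sqrt{\frac{g\Gamma_k}{A}},\qquad
\frac{\tau_k}{2\pi}=k+\frac12-\frac{t_0}{\pi}. \label{eq:soft}
\end{equation}
These half-integer resonances have $\tau_k/2\pi=1.430,\,2.459,\,3.471,\dots$ We
call $f_k\le f<f_{k+1}$ the $k$th {\em loop} and parametrize it by the detuning
$\delta=t_1+t_0-(2k+1)\pi$. Because $t_0=\mathrm{arccot}\,h$ and $h'\le1<h$,
$\delta$ increases from $0$ to $2\pi$ along each loop. In all loops $t_0<0.22$
and
\begin{equation}
G_1=2\sin\tfrac\delta2\,\cos(\tfrac\delta2-t_0),\qquad
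\dot G_1=\cos(\delta-t_0). \label{eq:G1}
\end{equation}

\begin{thm}[Gaps]\label{th:gap}
For any $\alpha,\beta,A,R,S$ there is a $\delta_0>0$ such that the following
holds in every loop, in the full and in the truncated model. If
$0\le\delta\le\delta_0$, a particle that is once at rest never passes a crest
afterwards. In particular $D=0$.
\end{thm}

For large $k$ one has $2\Gamma=(2k+1)\pi+\delta-\sin\delta+o(1)$, so the gaps
fill a positive fraction of the frequency axis. To describe what lies between
them we introduce $\Lambda=\alpha^2/\rho$ and $\kappa=\alpha^2\Lambda$. These
measure the lengths of the first and the second rebound in lattice spacings. We
say that diffusion is {\em normal} if the limit (\ref{eq:einstein}) exists,
$0<D<\infty$, and $x(t)/\sqrt{2Dt}$ converges in law to a standard Gaussian.

\begin{thm}[Peaks in the full model]\label{th:full}
Let $\eta=\max\{\varepsilon,\Lambda^{-1/2},\kappa^{1/2}\}$. There are absolute
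constants $\eta_0,c>0$ such that, for $\beta\le\alpha/2$ and $\eta\le\eta_0$,
every loop contains at least $c\Lambda$ frequencies with
$\pi/6\le\delta\le5\pi/6$ at which diffusion is normal and
\begin{equation}
D=\frac{\alpha^2(\alpha+\beta)^2A^2S^2f}{6(k+1)R^2}\,
\frac{w^4}{G_1^2}\,[1+O(\eta)] . \label{eq:Dfull}
\end{equation}
The error bound is uniform in $k$.
\end{thm}

The hypotheses hold on an open set of parameters, for instance near
$\beta=\alpha/4$, $R=\alpha^3A$, $S=\alpha R$ with $\alpha$ small. For one and
the same billiard, $D(f)$ then alternates infinitely often between zero and the
values (\ref{eq:Dfull}).

In the truncated model the restitution coefficients are arbitrary. Call $f$ {\em
regular} if on a {\em flat} plate the launched particle returns to rest after
$N$ collisions, $2\le N<\infty$, with no grazing contact and no collision at a
zero of $G$. For this flat orbit let $w_n$ be the impact speeds, $T_n$ the times
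of flight after the collisions, and $M$ the number of driving periods between
two launches.

\begin{thm}[Peaks in the truncated model]\label{th:trunc}
Fix $\alpha$, $\beta$ and $N_c\ge2$, and let
$0<\delta_1<\delta_*=\min\{0.4,1-\alpha\}$. All frequencies with
$\delta_1\le\delta\le\delta_*$ are regular. Let $K$ be the set of these
frequencies in all loops, or any compact set of regular frequencies. If
$\eta=\max\{\varepsilon,\Lambda^{-1/2}\}$ is small enough, then diffusion is
normal throughout $K$, and uniformly on $K$
\begin{equation}
D=\frac{A^2S^2f}{24MR^2}\sum_{n=1}^{N-1}a_n^2\;[1+O(\eta^2)],\qquad
a_n=(\alpha+\beta)\,w_n\sum_{m=n}^{N-1}\beta^{m-n}T_m . \label{eq:Dtrunc}
\end{equation}
\end{thm}

In the proofs, $C$ and $c$ denote large and small positive constants that may
change from line to line. They never depend on $k$: after the first landing the
motion depends on $f$ only through $\gamma$ and $t_1\bmod2\pi$, and all
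estimates below extend to $\gamma=0$.

\subsection{Localization after a soft landing}

We first prove Theorem \ref{th:gap}, allowing constants to depend on
$\alpha,\beta,\varepsilon,\rho$. The difficulty is that the particle may chatter
across a corner, where tangential velocity is converted into normal velocity.

At $\delta=0$ the particle lands at rest at the beginning of an absorbing
interval. For $0<\delta\le0.4$, Eqs.\ (\ref{eq:w}) and (\ref{eq:G1}) give
\begin{equation}
G_1\le\delta,\qquad w/G_1\le G_1/(2\dot G_1)\le\delta/1.8,\qquad
w^2/G_1\le\delta^3 . \label{eq:small}
\end{equation}
Reduce $t_1$ to $\pi-t_0+\delta$. We follow the particle as long as $t\le3\pi/2$
and its path since $t_1$ is shorter than a small constant $\lambda<S/4A$, and we
take $\delta^3\le\lambda$. During this time $G$ is positive and increasing.
Measure $z$ from the level of the corners and put
\begin{equation}
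q=|\bm v|/\sqrt G,\qquad E=q^2/2+z .
\end{equation}
In flight $\dot E=-q^2\dot G/2G\le0$, and collisions do not increase $E$. Hence
$q^2\le3\lambda$. Let $q_n$ be the value of $q$ just before the $n$th collision.
The floor has bounded slope and $G\ge G(t_n)\ge G_1$ afterwards, so the
following flight, or any initial part of it, satisfies
\begin{equation}
\text{duration}\le Cq_n/\sqrt{G_1},\qquad \text{length}\le Cq_n^2 . \label{eq:one}
\end{equation}

Consider a flight that starts and ends on the same arc. Use polar coordinates
$(r,\theta)$ about its center, with $\theta$ measured from the vertical. Then
\begin{equation}
\ddot r=-G\cos\theta+r\dot\theta^2=-G\cos\theta_n\,[1+O(\lambda)],\qquad
\frac{\mathrm d}{\mathrm dt}(r^2\dot\theta)=Gr\sin\theta . \label{eq:polar}
\end{equation}
We have $(\mathrm d/\mathrm dt)(\dot r^2/2G)\le\dot r\ddot r/G$. Integrating
this over the ascent and over the descent shows that $|\dot r|/\sqrt G$ grows at
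most by a factor $1+C\lambda$ from takeoff to landing. The first equation also
bounds $\int G\,\mathrm dt$ by $C$ times the sum of the two normal speeds, and
by the second equation this controls the change of the tangential speed. The
components of $q_n$ therefore obey
\begin{equation}
q_{\perp,n+1}\le(1+C\lambda)\,\alpha\,q_{\perp,n},\qquad
q_{\parallel,n+1}\le\beta q_{\parallel,n}+Cq_{\perp,n}.
\end{equation}
For small $\lambda$ this triangular recursion has both diagonal entries below
one. Over a {\em run} of consecutive collisions with one arc, $\sum q_n$ is thus
at most $C$ times its first term.

If collision $n$ ends a run, the next flight passes over a corner. Then
$z_n\le Cq_n^2$ by (\ref{eq:one}), so $E\le Cq_n^2$ before this collision. The
collision lowers $E$ by at least $(1-\max\{\alpha,\beta\}^2)q_n^2/2$, hence by a
fixed fraction. At the end of the first run $E\le Cq_1^2$, and always
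$q^2\le2E$. The first terms of successive runs thus decay geometrically, and
$\sum_nq_n\le Cq_1$. By (\ref{eq:small}) and (\ref{eq:one}) the total duration
is at most $C\delta$ and the total length at most $C\delta^3$. For $\delta$
below some $\delta_0$ our two restrictions are therefore never reached, and the
particle comes to rest. Truncation only stops it earlier.

A particle that lands farther than $S/4A$ from every crest cannot reach one. A
particle that lands closer meets only one arc. It arrives vertically, so
$r^2\dot\theta$ has the sign of $\theta$. Eqs.\ (\ref{eq:coll}) and
(\ref{eq:polar}) preserve this sign, and the particle moves away from the crest
(or stays on it if $\theta=0$). Repeating the argument for every launch proves
Theorem \ref{th:gap}.

On a flat plate the monotonicity of $E$ gives $q_{n+1}\le\alpha q_n$ and
$T_n\le2\alpha^nw/G_1$. For $\delta\le\delta_*$, Eq.\ (\ref{eq:small}) then
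yields $\delta+\sum T_n\le1.12\,\delta/(1-\alpha)<\pi/2$. All collisions thus
occur while $G$ is positive and increasing, and none is grazing. This proves the
regularity asserted in Theorem \ref{th:trunc}.

\subsection{From the launch map to the diffusion coefficient}

From now on constants are absolute for Theorem \ref{th:full} and depend on
$\alpha,\beta,N_c,K$ for Theorem \ref{th:trunc}. Let $P$ be the
Frobenius--Perron operator of $F\bmod1$, let $\|\cdot\|$ be the $L^1$ norm on
the circle, and put $\psi=(F(X)-X)/\Lambda$. The following lemma is a version of
the Lasota--Yorke method \cite{LaYo73}.

\begin{lem}\label{lem:gk}
Suppose that successive launches are $M$ periods apart and that $|\psi|\le C$.
Let $W$ be a seminorm that vanishes on constants, is finite on smooth functions,
and satisfies $\|\varphi-\int\varphi\|\le CW(\varphi)$. Assume that
\begin{equation}
W(P\varphi)+W(P(\psi\varphi))\le C\vartheta\,[W(\varphi)+\|\varphi\|] \label{eq:LY}
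\end{equation}
with $\vartheta$ sufficiently small. Then
\begin{equation}
D=\frac{S^2\Lambda^2f}{2M}\left[\int\psi^2\,\mathrm dX+O(\vartheta)\right], \label{eq:GK}
\end{equation}
and diffusion is normal if this value is positive.
\end{lem}

\begin{pf}
On functions of zero mean, $P$ contracts $W$ by a factor $C\vartheta$. Hence
$\varphi_n=P^n1$ converges in $L^1$ to an invariant density $\varphi_*$, and
$W(\varphi_n)+\|\varphi_n-1\|\le C\vartheta$. Since $\varphi_n$ is even and
$\psi$ is odd, $\psi\varphi_n$ has zero mean. It follows that
$\|P^m(\psi\varphi_n)\|\le(C\vartheta)^m$ for $m\ge1$. The correlation between
the values of $\psi$ at launches $n$ and $n+m$ is $\int\psi P^m(\psi\varphi_n)$.
Summing these terms gives
\[
\lim_{n\to\infty}\frac{\langle(F^n(X)-X)^2\rangle}{n\Lambda^2}
=\int\psi^2\varphi_*+2\sum_{m\ge1}\int\psi P^m(\psi\varphi_*)
=\int\psi^2+O(\vartheta).
\]
The displacement between two launches is bounded, so Eq.\ (\ref{eq:GK}) follows.
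By density of smooth functions, $P^n\varphi\to\varphi_*\int\varphi$ for all
$\varphi\in L^1$, so $\varphi_*$ is ergodic. For an ergodic map and a bounded
observable of zero mean, the condition $\sum_m\|P^m(\psi\varphi_*)\|<\infty$
implies the central limit theorem with the above variance \cite{Gor69,Liv96}. It
carries over to our ensemble because $\varphi_n\to\varphi_*$ in $L^1$. \qed
\end{pf}

To verify (\ref{eq:LY}) we rewrite the equations of motion. Let collision $n$
occur at position $X_n$, with offset $\xi_n\in[-\frac12,\frac12]$ from the crest
of the arc that is hit. Write the incoming velocity as
$w_n(2\varepsilon p_n,-1)$, where $w_n$ now refers to the corrugated floor, and
put $\bm\zeta_n=(t_n,\ln w_n,p_n)$. Then $X_1=X$, while
$\bm\zeta_1=(t_1,\ln w,0)$ is independent of $X$. Dropping the index $n$, Eq.\
(\ref{eq:coll}) gives the outgoing velocity $\alpha w(2\varepsilon U,V)$ with
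\begin{equation}
U=bp+(1+b)(\chi-4\varepsilon^2p\xi)\xi,\qquad
V=(1+b)(\chi-4\varepsilon^2p\xi)\chi-b, \label{eq:UV}
\end{equation}
where $b=\beta/\alpha$ and $\chi=\sqrt{1-4\varepsilon^2\xi^2}$. Write the next
time of flight as $\alpha ws$, and put $\ell=\Lambda w^2$ and
$B(\xi)=2\xi^2/(1+\chi)$. The exact collision map is
\begin{gather}
X_{n+1}=X_n+\ell Us,\qquad
\bm\zeta_{n+1}=(t+\alpha ws,\;\ln(\alpha w\nu),\;U/\nu), \label{eq:map}\\
Vs-s^2\!\int_0^1(1-r)\,G(t+\alpha wsr)\,\mathrm dr+e=0, \label{eq:s}\\
e=2\varepsilon^2\,\frac{B(\xi_{n+1})-B(\xi_n)}{\ell},\qquad
\nu=s\!\int_0^1G(t+\alpha wsr)\,\mathrm dr-V. \label{eq:e}
\end{gather}
The term $e$ is the difference in floor height between landing and takeoff. As
$B$ is a Lipschitz function of position, $e$ and its $s$-derivative are
$O(\varepsilon^2)$, and $e=0$ at $s=0$. Also $V=1+O(\varepsilon^2)$. The first
positive root $s$ is therefore a small perturbation of the simple root for a
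flat plate. By the implicit function theorem, $s$ and $\bm\zeta_{n+1}$ are
functions of $(\bm\zeta_n,\xi_n,e)$ with bounded derivatives of first and second
order.

In the setting of Theorem \ref{th:trunc}, every orbit thus has the same $N$ and
$M$ as the flat one, with impact speeds and flight times changed by
$O(\varepsilon^2)$. In the setting of Theorem \ref{th:full} we have
$\alpha\le\eta^2$ and $b\le1/2$, and induction gives, for all $n$,
\begin{equation}
|p_n|\le2,\quad t_n=t_1+O(\alpha),\quad s=2/G_1+O(\eta^2),\quad
\nu=1+O(\eta^2). \label{eq:apriori}
\end{equation}
Here the particle comes to rest in the absorbing interval in which it landed,
and $M=k+1$.

An {\em $n$-cylinder} is a maximal subinterval of $(-\frac12,\frac12)$ on which
the first $n$ collisions hit the same sequence of arcs. We use $X_n$ as a
coordinate on it, denote $\mathrm d/\mathrm dX_n$ by a prime, and put
$J_n=X_{n+1}'$. We call a flight {\em long} if $\ell$ is of order $\Lambda$.
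This covers all flights in Theorem \ref{th:trunc} and the flight $n=1$ in
Theorem \ref{th:full}.

\begin{lem}\label{lem:long}
For long flights $X_{n+1}$ is continuous on each $n$-cylinder. On each
$(n+1)$-cylinder
\begin{equation}
J_n=\ell(1+b)s\,[1+O(\eta^2)],\qquad J_n'=O(\eta^2\Lambda^2), \label{eq:J}
\end{equation}
and the first two derivatives of $\bm\zeta_{n+1}$ with respect to $X_{n+1}$ are
$O(1/\Lambda)$.
\end{lem}

\begin{pf}
Continuity holds because the root $s$ is simple. Assume that $\bm\zeta_n'$ and
$\bm\zeta_n''$ are $O(1/\Lambda)$, which is true for $n=1$. Differentiating
(\ref{eq:map}) and (\ref{eq:e}) gives
\[
J_n=1+\ell\,[(1+b)s+O(\varepsilon^2+\Lambda^{-1}+|e'|)],\qquad
e'=O(\varepsilon^2(1+|J_n|)/\Lambda).
\]
Hence $e'=O(\varepsilon^2)$, and the first claim follows. Differentiating again,
$J_n'=O(\Lambda+\Lambda|e''|)$ and
$e''=O(\varepsilon^2\Lambda+\varepsilon^2|J_n'|/\Lambda)$. Therefore
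$J_n'=O(\Lambda+\varepsilon^2\Lambda^2)$. Finally $\bm\zeta_{n+1}'=O(1)$ and
$\bm\zeta_{n+1}''=O(1+\varepsilon^2\Lambda)$, and the chain rule completes the
induction. \qed
\end{pf}

We can now prove Theorem \ref{th:trunc}, taking for $W$ the total variation on
the circle. Let $u(X_n)$ be a signed density on an $n$-cylinder, extended by
zero. One flight turns it into $\tilde u=u/J_n$. By (\ref{eq:J}), $J_n$ has
relative jumps $O(\eta^2)$ at the preimages of the corners. These points are at
least $c/\Lambda$ apart, so the sum of $|u|$ over them is at most
$C(\Var u+\Lambda\|u\|)$. Together with $1/J_n=O(\eta^2)$ and
$J_n'/J_n^2=O(\eta^2)$ this gives
\begin{equation}
\Var\tilde u\le C\eta^2(\Var u+\|u\|). \label{eq:push}
\end{equation}
Cutting $\tilde u$ at the corners, to pass to $(n+1)$-cylinders, adds at most
$2(\Var\tilde u+\|u\|)$ to the variation. Starting from $\varphi$, the
variations on all $(N-1)$-cylinders thus add up to at most
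$C[W(\varphi)+\|\varphi\|]$. After the last flight no cutting is needed, and
projecting onto the circle does not increase the variation. Since $\psi$ is
bounded and has Lipschitz constant $C$ in $X_{N-1}$ on these cylinders, the same
estimate applies to $\psi\varphi$. This is (\ref{eq:LY}) with
$\vartheta=\eta^2$.

Stopping this argument at collision $m$ shows that the density of $X_m\bmod1$ is
constant up to $O(\eta^2)$, also when it is weighted by $\xi_n$ with $n<m$.
Hence $\int\xi_n\xi_m\,\mathrm dX$ equals $1/12+O(\eta^2)$ for $n=m$ and is
$O(\eta^2)$ otherwise. By (\ref{eq:UV}), collision $n$ multiplies the horizontal
velocity by $\beta$ and adds
$2\varepsilon[(\alpha+\beta)w_n\xi_n+O(\varepsilon^2)]$. Summing over the
flights,
\begin{equation}
F(X)-X=\frac1\rho\Big[\sum_{n=1}^{N-1}a_n\xi_n+O(\varepsilon^2)\Big].
\end{equation}
Lemma \ref{lem:gk} now gives Eq.\ (\ref{eq:Dtrunc}).

\subsection{Diffusion with complete chattering}

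It remains to prove Theorem \ref{th:full}. After the first rebound there are
infinitely many short flights, with $\ell_2$ of order $\kappa$ and
$\alpha^2/2\le\ell_{n+1}/\ell_n\le2\alpha^2$. We call a flight with $n\ge2$ a
{\em crossing} if it passes over a corner, and we put
$\lambda_m=\kappa\alpha^{2m-4}$.

\begin{lem}\label{lem:short}
On a $2$-cylinder write $F=\Phi(X_2)$. Then $|\Phi-X_2|\le C\kappa$. Up to a
null set, the cylinder consists of the following intervals.

(i) At most one interval without crossings. It contains all points at which
$X_2$ is farther than $C\kappa$ from the corners. On it $\Phi'=1+O(\kappa)$, and
$\Phi'$ has Lipschitz constant $O(\kappa)$.

(ii) For each $m\ge2$, at most $3^m$ intervals on which flight $m$ is the last
crossing. On these $\Phi$ is increasing, its values lie within $C^m\lambda_m$ of
a corner, and the supremum and the variation of $1/\Phi'$ are at most $C^m$.
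\end{lem}

\begin{pf}
We construct scales $L_n$ with $\ell_n\le L_n\le1$, $|\bm\zeta_n'|\le L_n^{-1}$
and $|\bm\zeta_n''|\le L_n^{-2}$. Lemma \ref{lem:long} allows $L_2=1$.

If flight $n$ is not a crossing, then
$e=2\varepsilon^2Us\int_0^1B_\xi(\xi+r\ell Us)\,\mathrm dr$, where
$B_\xi=\mathrm dB/\mathrm d\xi$. So $s$ and $\bm\zeta_{n+1}$ are functions of
$(\bm\zeta_n,\xi_n)$ with bounded derivatives, and
\[
J_n=1+O(\ell_n/L_n),\qquad J_n'=O(\ell_n/L_n^2).
\]
We may take $L_{n+1}=L_n/C_1$ with an absolute constant $C_1$.

If flight $n$ crosses the corner $X_c$, put $Y=(X_n-X_c)/\ell_n=O(1)$. Then
$|\xi_n|=\frac12-\ell|Y|$ and $|\xi_{n+1}|=\frac12-\ell|Y+Us|$, and the signs of
$Y$ and $Y+Us$ are fixed on the $(n+1)$-cylinder. Thus $s$, $U$ and
$\bm\zeta_{n+1}$ are functions of $(\bm\zeta_n,Y)$ with bounded derivatives,
whose $Y$-derivatives are $O(\varepsilon^2+\ell_n)$. Using $Y'=O(\ell_n^{-1})$
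and $Y''=O(\ell_n^{-2})$ we find
\[
J_n=1+O(\varepsilon^2+\ell_n/L_n),\qquad J_n'=O(1/\ell_n),
\]
and we may take $L_{n+1}=\ell_n/C_1$.

For small $\alpha$, both $\ell_n/L_n$ and $\ell_n/L_n^2$ are at least halved by
each flight that is not a crossing. They start at $O(\kappa)$. A crossing at
flight $m$ resets them to $O(\alpha^2)$ and to at most $1/\ell_m$, respectively.
This closes the induction and shows that $\frac12\le J_n\le2$. In particular,
the continuous function $X_{n+1}$ is increasing on each $n$-cylinder, which
therefore splits into at most three $(n+1)$-cylinders. Points with the same
sequence of arcs form an interval, and this gives the stated numbers of
intervals.

Without crossings, $\sum|J_n-1|$ and $\sum|J_n'|$ are $O(\kappa)$, which proves
(i). If the last crossing is flight $m$, then $\Phi'=\prod J_n$ lies between
$C^{-m}$ and $C^m$, and $\ln\Phi'$ has Lipschitz constant at most
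$C^m/\lambda_m$. All positions from $X_m$ on are within $C\ell_m\le
C^m\lambda_m$ of the corner, so the interval has length at most $C^m\lambda_m$
in $X_2$. This proves (ii). Likewise, all points with a crossing at flight $m$
have total length at most $C^m\lambda_m$. This is summable for small $\alpha$,
so infinitely many crossings occur only on a null set. \qed
\end{pf}

Lemma \ref{lem:short} does not give uniform expansion, since many crossings
might reduce the slope of $F$. However, such orbits end very close to a corner.
We exploit this by choosing frequencies at which the corner is mapped onto a
crest, which is a repelling fixed point, and by weighting the variation
accordingly. Both devices are borrowed from the theory of interval maps with
critical points \cite{Mis81,KeNo92}.

For $X\to\frac12^-$, the position $X_2$ depends continuously on $f$ and equals
$\frac12+\Lambda(1+b)(w^2/G_1)[1+O(\eta^2)]$. By (\ref{eq:w}) and (\ref{eq:G1}),
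$w^2/G_1$ is below $0.1$ at $\delta=\pi/6$ and above $1$ at $\delta=5\pi/6$. In
each loop $X_2$ thus sweeps through at least $c\Lambda$ intervals
$[j-\frac14,j+\frac14]$ with $j\in\mathbb Z$. There are no crossings during such
a sweep, so $F(\frac12^-)$ is continuous in $f$ and stays within $C\kappa$ of
$X_2$. Hence it takes the value $j$. We fix one of these frequencies. Then $F$
maps $0$ and both ends $\pm\frac12$ of the arc to integers.

Let $d(X)$ be the distance of $X$ from the set $\frac12\mathbb Z$ of crests and
corners, let $\xi(X)$ be its offset from the nearest integer, and define
\begin{equation}
W(\varphi)=\int d^{1/2}\,|\mathrm d\varphi|+\Big|\int\varphi\,\sgn\xi\;\mathrm dX\Big| . \label{eq:W}
\end{equation}
The first integral runs over the two open halves of the arc. It bounds the $L^1$
distance of $\varphi$ from a constant on each half, and the second term controls
the difference between the two constants. So $\|\varphi-\int\varphi\|\le
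CW(\varphi)$. We abbreviate $Q=W(\varphi)+\|\varphi\|$.

Let $Z_j$ be the intervals of $X$ on which $X_2$ is within $\frac14$ of the
corner $j+\frac12$. By (\ref{eq:J}) and our choice of $f$, they have length of
order $1/\Lambda$, and $d\ge c/\Lambda$ on them. Consequently
\begin{equation}
\sum_j\Big(\Var_{Z_j}\varphi+\sup_{Z_j}|\varphi|\Big)\le C\Lambda Q . \label{eq:Z}
\end{equation}
The function $P\varphi$ is the sum of $(\varphi/F')\circ F^{-1}$ over the
intervals of Lemma \ref{lem:short}. There are four contributions to
$W(P\varphi)$.

First, each interval of type (ii) lies in some $Z_j$. On it the supremum and the
variation of $1/F'$ are at most $C^m/\Lambda$, and the weight $d(F)^{1/2}$ is at
most $C^m\lambda_m^{1/2}$. By (\ref{eq:Z}) all these intervals, including their
end points, contribute at most $\sum_{m\ge2}C^m\lambda_m^{1/2}Q\le
C\kappa^{1/2}Q$.

Second, consider the end points of the intervals of type (i). The points
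$\pm\frac12$ are mapped to $d=0$ and do not contribute. All others lie in the
$Z_j$ and have weight at most $C\kappa^{1/2}$, so they contribute at most
$C\kappa^{1/2}Q$.

Third, inside the intervals of type (i) we have $d(F(X))\le C\Lambda d(X)$. This
is trivial if $d(X)\ge c/\Lambda$. Otherwise $X$ lies in the interval attached
to $0$ or $\pm\frac12$, and it follows from $F'\le C\Lambda$. Moreover $F'\ge
c\Lambda$ and $F''/F'^2=O(\eta^2)$. The contribution is therefore at most
$C\Lambda^{-1/2}W(\varphi)+C\eta^2\|\varphi\|$.

Fourth, the last term of $W(P\varphi)$ is $|\int\varphi\,\sigma\,\mathrm dX|$
with $\sigma=\sgn\xi(F(X))$. The slope $J_1$ is constant up to a factor
$1+O(\eta^2)$, and $|F-X_2|\le C\kappa$. Hence the integral of $\sigma$ over any
subinterval of the arc is $O(\eta^2)$. The primitive of $\sigma$, taken from the
nearest point of $\frac12\mathbb Z$, is thus bounded by $\min\{d,C\eta^2\}\le
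C\eta\,d^{1/2}$. Integration by parts on each quarter of the arc bounds this
term by $C\eta Q$.

Altogether $W(P\varphi)\le C\eta Q$. By (\ref{eq:map}) and (\ref{eq:apriori}),
\begin{equation}
\psi=2(1+b)\frac{w^2}{G_1}\,\xi+O(\eta^2). \label{eq:psi}
\end{equation}
This function has Lipschitz constant $C$ on intervals of type (i) and variation
at most $C$ on those of type (ii). By (\ref{eq:psi}), the integrals of
$\psi\sigma$ over subintervals are again $O(\eta^2)$. All four estimates
therefore also hold for $\psi\varphi$, which proves (\ref{eq:LY}) with
$\vartheta=\eta$. Inserting (\ref{eq:psi}) and $M=k+1$ into Eq.\ (\ref{eq:GK})
gives Eq.\ (\ref{eq:Dfull}) and completes the proof of Theorem \ref{th:full}.

\section{Outlook and conclusions}

In this Letter the numerically observed link between spiral modes and
oscillations of $D(f)$ \cite{KBM04} has been made exact for particles starting
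at rest, and extended to infinitely many loops. Each loop begins with a soft
landing, at the frequency (\ref{eq:soft}), where diffusion stops completely.
Further along the loop the landing becomes hard. The curvature of the arcs then
stretches neighboring orbits apart, as in the estimate of Ref.\ \cite{MaBa11},
and for fine corrugation we have shown that this produces normal diffusion. The
vertical motion is nearly periodic in this regime, so the mechanism differs from
the driving by vertical chaos studied in Ref.\ \cite{WiKa07}.

The three theorems differ in scope. Theorem \ref{th:gap} has no restriction on
the parameters, but it concerns particles that are at rest at some time and does
not exclude coexisting attractors on which the particle never sticks. Theorem
\ref{th:full} needs strong dissipation and gives $D$ at finitely many
frequencies per loop, so it does not locate the tops of the peaks. Theorem
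\ref{th:trunc} covers whole intervals and includes the values $\alpha=0.7$,
$\beta=0.99$ of Ref.\ \cite{KBM04}, but the admissible radius shrinks as $N_c$
grows. Both require $S\ll R\ll A$. For the geometry of Ref.\ \cite{KBM04} we
have therefore proved the gaps only, and we have not derived the particular
curve computed there.

For those parameters Theorem \ref{th:gap} nevertheless makes a definite
prediction. With $A=0.1$\,mm,\footnote{This is the amplitude of Refs.\
\cite{MaKl04,MaBa11}. Ref.\ \cite{KBM04} prints $0.01$\,mm, but its onset near
$50$\,Hz corresponds to $\Gamma=1$ for $0.1$\,mm.} the first gaps begin at
$106.9$, $139.1$ and $164.9$\,Hz, just beyond the range discussed there. Every
particle that comes to rest at these frequencies remains between two crests for
good. The frequencies depend on neither the restitution coefficients nor the
shape of the arcs, whereas the height of the peaks depends strongly on both. On
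a corrugated vibrating tray one could thus try to switch the spreading of dilute
grains off for all materials at once, and to switch it on selectively by
detuning the drive.

\begin{thebibliography}{99}

\bibitem{Pier83}
P.~Pieranski, Jumping particle model. Period doubling cascade in an experimental
system, J. Physique 44 (1983) 573--578.

\bibitem{LuMe93}
J.M. Luck, A.~Mehta, Bouncing ball with a finite restitution: Chattering,
locking, and chaos, Phys. Rev. E 48 (1993) 3988--3997.

\bibitem{GiMa03}
S.~Giusepponi, F.~Marchesoni, The chattering dynamics of an ideal bouncing ball,
Europhys. Lett. 64 (2003) 36--42.

\bibitem{PrEgUr02}
A.~Prevost, D.~Egolf, J.~Urbach, Forcing and velocity correlations in a vibrated
granular monolayer, Phys. Rev. Lett. 89 (2002) 084301.

\bibitem{Dev26}
O.~Devauchelle, P.~Popovi\'c, P.~Szymczak, A.~Abramian, A.~Lazarus,
Thermodynamics of bouncing grains, arXiv:2606.05930.

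\bibitem{MaKl04}
L.~M\'aty\'as, R.~Klages, Irregular diffusion in the bouncing ball billiard,
Physica D 187 (2004) 165--183.

\bibitem{KBM04}
R.~Klages, I.F. Barna, L.~M\'aty\'as, Spiral modes in the diffusion of a single
granular particle on a vibrating surface, Phys. Lett. A 333 (2004) 79--84;
arXiv:nlin/0406051.

\bibitem{WiKa07}
A.S. de~Wijn, H.~Kantz, Vertical chaos and horizontal diffusion in the
bouncing-ball billiard, Phys. Rev. E 75 (2007) 046214.

\bibitem{MaBa11}
L.~M\'aty\'as, I.F. Barna, Geometrical origin of chaoticity in the bouncing ball
billiard, arXiv:1003.2505.

\bibitem{BuDu94}
C.~Budd, F.~Dux, Chattering and related behaviour in impact oscillators, Phil.
Trans. R. Soc. Lond. A 347 (1994) 365--389.

\bibitem{MUS95}
F.~Melo, P.B. Umbanhowar, H.L. Swinney, Hexagons, kinks, and disorder in
oscillated granular layers, Phys. Rev. Lett. 75 (1995) 3838--3841.

\bibitem{GVD09}
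T.~Gilet, N.~Vandewalle, S.~Dorbolo, Completely inelastic ball, Phys. Rev. E 79
(2009) 055201.

\bibitem{LaYo73}
A.~Lasota, J.A. Yorke, On the existence of invariant measures for piecewise
monotonic transformations, Trans. Amer. Math. Soc. 186 (1973) 481--488.

\bibitem{Gor69}
M.I. Gordin, The central limit theorem for stationary processes, Soviet Math.
Dokl. 10 (1969) 1174--1176.

\bibitem{Liv96}
C.~Liverani, Central limit theorem for deterministic systems, in: International
Conference on Dynamical Systems (Montevideo, 1995), Pitman Res. Notes Math. 362,
Longman, Harlow, 1996, pp. 56--75.

\bibitem{Mis81}
M.~Misiurewicz, Absolutely continuous measures for certain maps of an interval,
Publ. Math. IH\'ES 53 (1981) 17--51.

\bibitem{KeNo92}
G.~Keller, T.~Nowicki, Spectral theory, zeta functions and the distribution of
periodic points for Collet--Eckmann maps, Commun. Math. Phys. 149 (1992) 31--69.

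\end{thebibliography}

\end{document}
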